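# A short proof of the law of large numbers for the discriminant of a random polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelen and Yakir proved that the discriminant of a Kac polynomial with sub-Gaussian coefficients has modulus $n^{2n}e^{-D_*n(1+o(1))}$ with high probability. We give a short, self-contained proof that needs only a finite variance. We write the logarithm of the discriminant in terms of a Dirichlet integral, and we exclude nearly double roots by resampling one coefficient.

## 1. Introduction

Let $\xi_0,\xi_1,\dots$ be independent copies of a random variable $\xi$, and put $f_n(z)=\sum_{k=0}^n\xi_kz^k$. The discriminant of $P=a_n\prod_j(z-\alpha_j)$ is $\Delta(P)=a_n^{2n-2}\prod_{i<j}(\alpha_i-\alpha_j)^2$.

**Theorem.** *Let $\xi$ be real or complex, with $\mathbb E\xi=0$, $\mathbb E|\xi|^2=1$ and $\mathbb P(\xi=0)=0$. Then*
$$\frac1n\big(\log|\Delta(f_n)|-2n\log n\big)\longrightarrow -D_*\quad\text{in probability},$$
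*where $D_*>0$ does not depend on $\xi$. Explicitly, with $\gamma$ Euler's constant,*
$$D_*=\gamma-\frac12-\frac12\int_0^\infty\rho(t)\log\Big(\frac{1-e^{-2t}}{8t}\,\rho(t)\Big)\mathrm dt,\qquad \rho(t)=\frac1{t^2}-\frac1{\sinh^2t}.\tag{1}$$

### Previous work

Michelen and Yakir [8, Theorem 1] proved this law of large numbers for real sub-Gaussian $\xi$. I know of no other proof. They study $\sum_\alpha\log|f_n'(\alpha)|$, summed over the roots, using nets and Berry–Esseen estimates.

To control the logarithmic singularities they import two substantial works. One is Cook and Nguyen's minimum modulus theorem [3]. The other is their own study of root separation [9], which uses small-ball estimates depending on the arithmetic of $\arg z$.

One ingredient from [9], that the random power series has no double zeros, was given a simplified proof for random signs in [10]. Double roots for integer coefficients were treated earlier in [11, 6].

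### What is new

The proof below uses none of these results. It rests on two ideas.

1. An exact identity (Lemma 1) replaces the sum over roots by integrals of explicit functions of $f_n,f_n',f_n''$. The term $2n\log n$ appears automatically, and the ordinary central limit theorem at two points gives convergence.
2. Resampling a single coefficient (Lemmas 4 and 5) excludes nearly double roots. This gives the required uniform integrability.

There are no nets, root counts, rates of Gaussian approximation or Diophantine conditions. The sub-Gaussian hypothesis is also removed.

Sections 2–5 prove convergence to a universal positive constant. Besides basic complex analysis, they use only the strong law of large numbers, Lindeberg's theorem, and the inequalities of Bernstein and Esseen. Section 6 evaluates the constant.

From [8, 9] I borrow the use of the reversed polynomial, the effective degree $d(z)$, and the passage to the infinite series on compact sets. Relations between resultants and energies are known in other settings [2, 4, 7], and Lemma 1 is an identity of that kind. Averaging a central limit theorem over the angle goes back to Salem and Zygmund [12].

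**The value of the constant.** Numerically, (1) gives $D_*\approx2.71$. This differs from the value printed in the June 2025 version of [8]. The conditional variance written there as $s_n''-(s_n')^2/s_n$ should carry a factor $1/4$. With that factor restored, the computation in [8] also gives (1).

## 2. The discriminant as a Dirichlet integral

Write $\mathbb D$ for the unit disc and $\mathrm dA$ for area measure. For a polynomial $P$ of degree $n\ge2$, put $P^*(z)=z^nP(1/z)$ and
$$F=(F_1,F_2)=n^{-3/2}\big(P',\,nP-zP'\big),\qquad u=\log\|F\|,$$
$$\mathcal M(P)=\int_0^{2\pi}u(e^{i\theta})\frac{\mathrm d\theta}{2\pi},\qquad \mathcal E(P)=\frac1{2\pi}\int_{\mathbb D}|\nabla u|^2\,\mathrm dA .$$
Here $\|\cdot\|$ is the Euclidean norm on $\mathbb C^2$. The vector $F$ vanishes exactly at the multiple roots of $P$.

**Lemma 1.** *If $P$ has simple roots and $P(0)\neq0$, then*
$$\log|\Delta(P)|=(2n-1)\log n+(n-1)\big(2\mathcal M(P)-\tfrac12\big)-\mathcal E(P)-\mathcal E(P^*).$$

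*Proof.* Put $N=n-1$, and let $u^*$ be the function attached to $P^*$. The vector attached to $P^*$ is $z^N(F_2(1/z),F_1(1/z))$, so
$$u(z)=N\log|z|+u^*(1/z).\tag{2}$$

The rational map $R=F_2/F_1$ has degree $N$, and $u=\log|F_1|+\frac12\log(1+|R|^2)$. Hence $\mu=\frac1{2\pi}\nabla^2u\,\mathrm dA$ is the pullback under $R$ of the probability measure $\pi^{-1}(1+|w|^2)^{-2}\mathrm dA(w)$. It has mass $N$ and a smooth density that is $O(|z|^{-4})$. Moreover,
$$\int(u-\log|F_1|)\,\mathrm d\mu=\frac N2\int_0^\infty\frac{\log(1+s)}{(1+s)^2}\,\mathrm ds=\frac N2 .$$
With $\ell=u^*(0)$ we have
$$u(z)=\ell+\int\log|z-w|\,\mathrm d\mu(w),\tag{3}$$
because the difference of the two sides is harmonic and tends to $0$ at infinity.

Let $a=n^{-1/2}a_n$ be the leading coefficient of $F_1$. Summing (3) over the $N$ zeros $\beta$ of $F_1$ gives
$$N\log|a|+\sum_\beta u(\beta)=N\ell+\int\log|F_1|\,\mathrm d\mu=N\ell+\int u\,\mathrm d\mu-\frac N2.\tag{4}$$
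Now $u(\beta)=\log|n^{-1/2}P(\beta)|$ and $|\Delta(P)|=n^n|a_n|^{n-1}\prod_\beta|P(\beta)|$. So the left side of (4) equals $\log|\Delta(P)|-(2n-1)\log n$.

By (2), the map $z\mapsto1/z$ takes $\mu$ to $\mu^*=\frac1{2\pi}\nabla^2u^*\,\mathrm dA$, and
$$\int u\,\mathrm d\mu=\int_{\mathbb D}u\,\mathrm d\mu+\int_{\mathbb D}u^*\,\mathrm d\mu^*+N\int\log^+|w|\,\mathrm d\mu(w).$$
Averaging (3) over the unit circle shows that the last integral is $\mathcal M(P)-\ell$. Also by (2),
$$u(e^{i\theta})=u^*(e^{-i\theta}),\qquad \partial_ru(e^{i\theta})+\partial_ru^*(e^{-i\theta})=N.$$
Green's formula therefore shows that the first two integrals add up to $N\mathcal M(P)-\mathcal E(P)-\mathcal E(P^*)$. Substituting in (4) proves the lemma. ∎

## 3. Two standard estimates

Write $f=f_n$. Multiplying $\xi$ by a constant of modulus one, we may assume $\mathbb E\xi^2\ge0$. Then either $\xi$ is real, or it has nonsingular covariance as a vector in $\mathbb R^2$. In both cases Taylor's formula gives
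$$\big|\mathbb Ee^{i\operatorname{Re}(\xi w)}\big|\le e^{-c(\operatorname{Re}w)^2}\qquad(w\in\mathbb C,\ |w|\le c).\tag{5}$$

Fix $0<\varepsilon<1/8$. By the strong law of large numbers, there is $M\ge1$ such that
$$\Omega=\Big\{\sum_{k=0}^m|\xi_k|^2\le M(m+1)\text{ for all }m\ge0\Big\}$$
has probability at least $1-\varepsilon$. Positive constants $c,C$ may depend on $\varepsilon$ and the law of $\xi$, but never on $n$ or $z$.

For $|z|\le1+2/n$ define
$$d=d(z)=\frac1{\max\{1-|z|,\,1/n\}},\qquad X_j=\frac{f^{(j)}(z)}{d^{\,j+1/2}}\quad(j=0,1,2),\qquad X=(X_0,X_1).$$
The function $1/d$ is $1$-Lipschitz. If $d\ge2$, then $1/4\le|z|^k\le e^2$ for $0\le k\le d$.

We write $\mathbb P_r,\mathbb E_r$ when $z=re^{i\theta}$ and $\theta$ is uniform and independent of everything else. We will also use the following consequence of summation by parts. For any interval of integers $I\subset[0,d]$,
$$\Big|\sum_{k\in I}\varphi(k/d)e^{ik\psi}\Big|\le \frac{C\|\varphi\|_{C^1[0,1]}}{|1-e^{i\psi}|}.\tag{6}$$

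**Lemma 2.** *For every $p\ge1$ and $j\le2$, we have $\mathbb E[|X_j|^p;\Omega]\le C_p$.*

*Proof.* On $\Omega$ we may replace $\xi_k$ by $\xi_k\mathbf 1\{|\xi_k|^2\le M(k+1)\}$, whose mean has modulus at most $(k+1)^{-1/2}$. The coefficient of $\xi_k$ in $X_j$ is $O(d^{-1/2}e^{-k/(2d)})$. After this replacement, $X_j$ is a sum of independent, uniformly bounded variables with bounded total mean and variance. Bernstein's inequality gives uniform exponential tails. ∎

**Lemma 3.** *There are constants $K,d_0$ with the following property. Let $z=re^{i\theta}$, $d\ge d_0$ and $a,b\ge d^{-1/2}$. Conditionally on $(\xi_k)_{k\le\sqrt d}$, the event $\{|X_0|\le a,\ |X_1|\le b\}$ has probability at most*
$$C(ab)^2\ \text{ if }|\sin\theta|\ge K/d,\qquad\quad Cab\ \text{ otherwise}.$$
*Consequently,*
$$\mathbb P_r(|X_0|\le a,\ |X_1|\le b)\le C(ab)^2.\tag{7}$$

*Proof.* We use Esseen's inequality [5] in the following form. For a random vector $Y\in\mathbb R^q$ and $0<\delta\le1$,
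$$\mathbb P(|Y_i|\le a_i\text{ for all }i)\le C_{q,\delta}\,a_1\cdots a_q\int_{\{|s_i|\le\delta/a_i\ \forall i\}}|\mathbb Ee^{is\cdot Y}|\,\mathrm ds .$$
It follows by majorizing the indicator of the box by a multiple of a product of Fejér kernels.

For $s=(s_0,s_1)\in\mathbb C^2$,
$$s_0X_0+s_1zX_1=\sum_k\xi_kw_k,\qquad w_k=d^{-1/2}(s_0+s_1k/d)z^k.$$
If $\|s\|\le c\sqrt d$, then (5) bounds the conditional characteristic function of $(X_0,zX_1)$ by $e^{-cQ(s)}$ in modulus, where
$$Q(s)=\sum(\operatorname{Re}w_k)^2=\frac12\sum|w_k|^2+\frac12\operatorname{Re}\sum w_k^2$$
and the sums run over $\sqrt d<k\le d$. For large $d$ we have $\sum|w_k|^2\ge c\|s\|^2$. By (6), $|\sum w_k^2|\le C\|s\|^2/(d|\sin\theta|)$.

If $|\sin\theta|\ge K/d$ with $K$ large, it follows that $Q(s)\ge c\|s\|^2$. Apply Esseen's inequality to $(X_0,zX_1)\in\mathbb R^4$.

Otherwise $\cos^2k\theta\ge1/2$ for all $k\le d/(2K)$. These terms alone give $Q(s)\ge c\|s\|^2$ for real $s$ and large $d$. Apply Esseen's inequality to $(\operatorname{Re}X_0,\operatorname{Re}(zX_1))\in\mathbb R^2$.

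The second case concerns a set of angles of measure $O(1/d)$. Since $ab\ge1/d$, (7) follows. ∎

## 4. No nearly double roots

Let $\xi'$ be a further independent copy of $\xi$, and put $c_k=\xi'-\xi_k$. Exchanging $\xi_k$ and $\xi'$ shows that
$$(f,\,|c_k|)\quad\text{and}\quad(f+c_kz^k,\,|c_k|)\quad\text{have the same law}\tag{8}$$
for $k\le n$. For every $k$, the same holds for $f_\infty=\sum_{k\ge0}\xi_kz^k$. Almost surely $\xi_k=O(\sqrt k)$, so $f_\infty$ is analytic in $\mathbb D$.

The next statement is contained in [9, Theorem 1.3]. We prove it directly from (8).

**Lemma 4.** *Almost surely $f_\infty$ has no multiple zero in $\mathbb D$.*

*Proof.* Fix $r<1$. Let $B_k$ be the event that $c_k\ne0$ and $f_\infty+c_kz^k$ has a multiple zero $z_k$ with $|z_k|\le r$.

Suppose that infinitely many $B_k$ occur, and pass to a subsequence along which $z_k\to\alpha$. Then
$$f_\infty(z_k)=-c_kz_k^k=O(\sqrt k\,r^k).$$
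So $\alpha$ is a zero of $f_\infty$. Since $\xi_0\ne0$, it has finite order $q$, and $\alpha\neq0$. For large $k$ we thus have $f_\infty(z_k)\neq0$ and
$$k=\frac{z_kf_\infty'(z_k)}{f_\infty(z_k)}\sim\frac{q\alpha}{z_k-\alpha}.$$
Hence $|f_\infty(z_k)|\asymp k^{-q}$, which contradicts the exponential decay. Therefore $\mathbb P(B_k)\to0$.

Let $B$ be the event that $f_\infty$ has a multiple zero in $|z|\le r$. By (8),
$$\mathbb P(B_k)=\mathbb P(B,\ \xi'\ne\xi_k)\ge\big(1-\max_x\mathbb P(\xi=x)\big)\,\mathbb P(B).$$
Since $\xi$ is not constant, $\mathbb P(B)=0$. Now let $r\uparrow1$. ∎

Call a polynomial $g$ *flat at $z$* if
$$|g(z)|\le2d^{-0.1}\quad\text{and}\quad|g'(z)|\le d^{1.1},\qquad d=d(z).$$
Lemma 3 bounds the probability that $f$ is flat at a random angle by $Cd^{-1.8}$, which just fails to suffice. We gain a power of $d$ because, typically, at most one of many resamplings of $f$ can be flat at a given point.

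**Lemma 5.** *If $d\ge d_0$, then $\mathbb P_r(\Omega,\ f\text{ is flat at }z)\le Cd^{-1.85}$.*

*Proof.* Let $S=\{|\sin\theta|\ge K/d\}$. By Lemma 3, the complement of $S$ contributes at most $Cd^{-1}d^{-0.9}$.

Put $m=\lfloor d^{0.05}\rfloor$. On $\Omega$, at least half of the indices $k\in[1,m]$ satisfy $|\xi_k|\le2\sqrt M$. Since $\xi$ is not constant, there is $\delta>0$ such that
$$\mathbb P(\delta\le|\xi'-x|\le1/\delta)\ge\delta\qquad\text{whenever }|x|\le2\sqrt M.$$
Call $k\in[1,m]$ *admissible* if $\delta\le|c_k|\le1/\delta$. Let $N$ be the number of admissible $k$ for which the polynomial $f+c_kz^k$ is flat at the point $re^{i\theta}$. By (8),
$$\frac{\delta m}2\,\mathbb P_r(\Omega,\ S,\ f\text{ flat})\le\sum_{k=1}^m\mathbb P_r(S,\ f\text{ flat},\ k\text{ admissible})=\mathbb E_r[N;S].\tag{9}$$

Let $H$ be the number of pairs $j<k$ of admissible indices with $|c_jz^j-c_kz^k|\le4d^{-0.1}$. Any two indices counted by $N$ form such a pair, so $N\le1+H$.

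Given the coefficients and admissible $j<k$, the point $c_kz^{k-j}$ is uniform on a circle of radius at least $\delta/4$. It lies within $16d^{-0.1}$ of $c_j$ with probability $O(d^{-0.1})$. Thus
$$\mathbb E_rH\le Cm^2d^{-0.1}\le C.$$

If $N\ge1$, then $|X_0|\le Cd^{-0.5}$ and $|X_1|\le Cd^{-0.4}$. Both $H$ and $S$ depend only on $\theta,\xi',\xi_1,\dots,\xi_m$, and $m\le\sqrt d$. The conditional bound in Lemma 3 therefore gives
$$\mathbb E_r[N;S]\le Cd^{-1.8}\,\mathbb E_r[1+H]\le Cd^{-1.8}.$$
Combine this with (9). ∎

**Proposition 6.** *For all large $n$ there is an event $\mathcal G\subset\Omega$ of probability at least $1-4\varepsilon$ on which*
$$\|X(z)\|\ge c\,d(z)^{-0.6}\qquad\text{for all }|z|\le1.\tag{10}$$

*Proof.* We first bound $f''$. Let $J=\int_{|z|\le1+2/n}|X_2|^{400}\,\mathrm dA$. By Lemma 2 and Markov's inequality, $J\le C$ on $\Omega$ outside an event of probability at most $\varepsilon$. For $|z|\le 1+1/n$, the sub-mean value inequality for $|f''|^{400}$ on the disc of radius $1/(2d)$ about $z$ gives $|X_2(z)|^{400}\le Cd^2J$. So we may assume
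$$|f''(z)|\le Cd(z)^{2.505}\qquad(|z|\le1+1/n).\tag{11}$$

Next let $d_1\ge d_0$ be a large constant, let $n>2d_1$, and put
$$I=\int_{1-1/d_1\le|z|\le1+1/n}d(z)^{2.82}\,\mathbf 1\{f\text{ is flat at }z\}\,\mathrm dA(z).$$
By Lemma 5,
$$\mathbb E[I;\Omega]\le C\int_{1-1/d_1}^{1+1/n}d(r)^{0.97}\,\mathrm dr\le Cd_1^{-0.03}\le\varepsilon.$$
Discarding another event of probability at most $\varepsilon$, we may assume $I<1$.

Suppose that $|z_0|\le1$, $D:=d(z_0)\ge2d_1$ and $\|X(z_0)\|\le D^{-0.6}$. Then $|f(z_0)|\le D^{-0.1}$ and $|f'(z_0)|\le D^{0.9}$. On the disc of radius $D^{-1.41}$ about $z_0$ we have $d=(1+O(D^{-0.41}))D$, and (11) gives
$$|f'|\le CD^{1.095},\qquad|f|\le D^{-0.1}+CD^{-0.315}.$$
If $d_1$ is large, $f$ is therefore flat throughout this disc. The disc lies in the domain of integration and has area $\pi D^{-2.82}$, so $I>1$. This contradiction proves (10) wherever $d\ge2d_1$.

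The remaining points lie in the fixed disc $|z|\le1-1/(2d_1)$. There $(f_n,f_n')\to(f_\infty,f_\infty')$ uniformly, almost surely, and the limit does not vanish by Lemma 4. For small $c$ and large $n$, (10) thus holds on this disc with probability at least $1-\varepsilon$. ∎

## 5. The law of large numbers

Let $F$ and $u$ be attached to $f$ as in Section 2. We show that $\mathcal M(f)$ and $\mathcal E(f)/n$ converge in probability to universal constants.

On the closed unit disc,
$$\|F\|\asymp n^{-3/2}(n|f|+|f'|),\qquad|\nabla u|=\frac{|\langle F',F\rangle|}{\|F\|^2}\le C\,\frac{n|f'|+|f''|}{n|f|+|f'|}.\tag{12}$$
Write $z=(1-t/n)e^{i\theta}$ and $Y_n(t,\theta)=n^{-2}|\nabla u(z)|^2$, with $Y_n=0$ at zeros of $F$. Then
$$\frac{\mathcal E(f)}n=\int_0^n\!\!\int_0^{2\pi}Y_n(t,\theta)\Big(1-\frac tn\Big)\frac{\mathrm d\theta}{2\pi}\,\mathrm dt.\tag{13}$$

### Step 1. The range $t\ge n^{1/3}$ is negligible

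On $\mathcal G$, (10), (12) and the definition of $\Omega$ give $|u|\le C\log n$ on the closed disc. The function $v=u+C\log n$ is nonnegative and subharmonic, so $\nabla^2(v^2)\ge2|\nabla u|^2$. By Green's formula,
$$\frac1\pi\int_{\mathbb D}|\nabla u|^2\log\frac1{|z|}\,\mathrm dA\le\int_0^{2\pi}v(e^{i\theta})^2\frac{\mathrm d\theta}{2\pi}-v(0)^2\le C\log^2n.$$
For $t\ge n^{1/3}$ we have $\log(1/|z|)\ge n^{-2/3}$. So on $\mathcal G$ this range contributes $O(n^{-1/3}\log^2n)$ to (13).

### Step 2. Uniform integrability

Let $0\le t\le n^{1/3}$ and $r=1-t/n$. We claim that, for large $n$,
$$\mathbb E_r[Y_n;\mathcal G]\le C(1+t)^{-3/2},\qquad\mathbb E_r[Y_n^{5/4};\mathcal G]\le C,\qquad\mathbb E_1[u^2;\mathcal G]\le C.\tag{14}$$

Put $\tau=n/d=\max\{1,t\}$, so that $\tau\le\sqrt d$. By (12),
$$Y_n\le C\tau^{-2}(R_1^2+R_2^2),\qquad R_1=\min\{|X_1/X_0|,\tau\},\qquad R_2=|X_2|/\|X\|.$$
For $1\le s\le\tau$, Lemma 2 and (7) give
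$$\mathbb P_r(\mathcal G,\ R_1>s)\le\mathbb P_r(\Omega,\ |X_1|>s^{1/8})+\mathbb P_r(|X_0|\le s^{-7/8},\ |X_1|\le s^{1/8})\le Cs^{-3/2}.$$
Hence $\mathbb E_r[R_1^2;\mathcal G]\le C\tau^{1/2}$.

Next, (7) gives $\mathbb P_r(\|X\|\le s)\le Cs^4$ for $s\ge d^{-1/2}$. Using (10) on the event $\|X\|<d^{-1/2}$, we get
$$\mathbb E_r[\|X\|^{-3};\mathcal G]\le C+Cd^{1.8}d^{-2}\le C.\tag{15}$$
Hölder's inequality and Lemma 2 with $p=15$ now give $\mathbb E_r[R_2^{5/2};\mathcal G]\le C$.

Since $R_1\le\tau$, the first two bounds in (14) follow. The third follows from (15) and Lemma 2, because $\|F\|\asymp\|X\|$ on the unit circle.

### Step 3. The central limit theorem

Put $Z_j=n^{-1/2}\sum_{k\le n}(k/n)^j\xi_kz^k$. Then
$$F=\Big(\frac{Z_1}z,\ Z_0-Z_1\Big),\qquad\frac{zF'}n=\Big(\frac{Z_2-Z_1/n}z,\ Z_1-Z_2\Big).$$
Let $G(t)=(G_0,G_1,G_2)$ be the circularly symmetric complex Gaussian vector with
$$\mathbb E\,G_j\overline{G_l}=\int_0^1x^{j+l}e^{-2tx}\,\mathrm dx.$$

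Fix $(t,\theta)$ and $(t',\theta')$ such that none of $2\theta,\,2\theta',\,\theta\pm\theta'$ lies in $2\pi\mathbb Z$. The vectors $(Z_0,Z_1,Z_2)$ at these two points converge jointly in law to independent vectors distributed as $G(t)$ and $G(t')$. Indeed, the weights are $O(n^{-1/2})$, so Lindeberg's condition holds. The Hermitian covariances at a single point converge as Riemann sums, and all other covariances tend to $0$ by (6).

Define
$$V=(G_1,G_0-G_1),\qquad\widetilde V=(G_2,G_1-G_2),\qquad Y(t)=\frac{|\langle\widetilde V,V\rangle|^2}{\|V\|^4}.$$
Almost surely $V\ne0$. So for almost every pair of points, the two values of $Y_n$ converge jointly to independent variables distributed as $Y(t)$ and $Y(t')$.

Fix $T\ge1$. Let $S_{n,T}$ be the integral (13), restricted to $t\le T$ and with $Y_n$ replaced by $\min\{Y_n,T^5\}$. Bounded convergence, applied to its first two moments, gives
$$S_{n,T}\longrightarrow\mathcal E_T:=\int_0^T\mathbb E\min\{Y(t),T^5\}\,\mathrm dt\qquad\text{in }L^2.$$
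By Step 1 and (14),
$$\limsup_{n\to\infty}\mathbb E\big[|\mathcal E(f)/n-S_{n,T}|;\mathcal G\big]\le CT^{-1/2}+CT\cdot T^{-5/4}.$$
Also $\mathbb E[S_{n,T};\mathcal G]\le C$ and $\mathbb P(\mathcal G)\ge1/2$, so $\mathcal E_T\le2C$ for every $T$. Letting $T\to\infty$ and then $\varepsilon\to0$, we obtain
$$\mathcal E(f)/n\longrightarrow\mathcal E_*:=\int_0^\infty\mathbb EY(t)\,\mathrm dt<\infty\qquad\text{in probability}.$$

Apply the same argument at $t=0$ to $u(e^{i\theta})$ truncated to $[-T,T]$. By the last bound in (14), the truncation error on $\mathcal G$ has expectation $O(1/T)$. Thus
$$\mathcal M(f)\longrightarrow\mathcal M_*:=\mathbb E\log\|V(0)\|\qquad\text{in probability}.$$

### Step 4. Conclusion

The polynomials $f$ and $f^*$ have the same law. By Proposition 6, with probability tending to $1$ neither has a multiple root in the closed disc, and then all roots of $f$ are simple. Also $\xi_0\xi_n\neq0$ almost surely. Lemma 1 gives
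$$\frac1n\big(\log|\Delta(f)|-2n\log n\big)\longrightarrow-D_*\quad\text{in probability},\qquad D_*:=\frac12-2\mathcal M_*+2\mathcal E_*.$$
This constant does not depend on $\xi$. We have $\mathcal E_*\ge0$ and, by Jensen's inequality, $2\mathcal M_*\le\log\mathbb E\|V(0)\|^2=\log\frac23$. Hence
$$D_*\ge\tfrac12+\log\tfrac32>0 .$$
This proves the Theorem apart from formula (1). ∎

## 6. Evaluating the constant

Since $D_*$ is universal, we may take $\xi$ to be a standard complex Gaussian. The calculation follows [8].

Put $\Sigma(f)=\sum_{|\alpha|<1}\log|n^{-3/2}f'(\alpha)|$, where $\alpha$ runs over roots of $f$. Almost surely no root lies on the unit circle. We have
$$|\Delta(f)|=|\xi_n|^{n-2}\prod_\alpha|f'(\alpha)|,\qquad |f'(\alpha)|=|\alpha|^{n-2}|(f^*)'(1/\alpha)|.$$
Jensen's formula therefore gives
$$\log|\Delta(f)|-(2n-1)\log n=\Sigma(f)+\Sigma(f^*)+(n-2)\int_0^{2\pi}\log\frac{|f(e^{i\theta})|}{\sqrt n}\,\frac{\mathrm d\theta}{2\pi}.\tag{16}$$

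Let $W$ be exponential with mean one, so that $\mathbb E\log W=-\gamma$ and $\mathbb E[W\log W]=1-\gamma$. The variable $|f(e^{i\theta})|^2$ has the law of $(n+1)W$. So the integral in (16) is bounded in $L^2$, and its mean tends to $-\gamma/2$.

At $|z|=r=1-t/n$, let $\sigma_0$ be the variance of $f(z)$, and let $\sigma_1$ be the conditional variance of $f'(z)$ given $f(z)$. For $\varphi\ge0$ continuous on $(0,\infty)$, the Kac–Rice formula [1, Chapter 6] reads
$$\frac1n\,\mathbb E\sum_{|\alpha|<1}\varphi\Big(\frac{|f'(\alpha)|^2}{n^3}\Big)=\int_0^n\frac{2\sigma_1}{n^2\sigma_0}\,\mathbb E\Big[W\varphi\Big(\frac{\sigma_1W}{n^3}\Big)\Big]\Big(1-\frac tn\Big)\mathrm dt.\tag{17}$$
Here $\sigma_0\asymp d$, and Lagrange's identity gives
$$\sigma_0\sigma_1=\sum_{0\le j<k\le n}(k-j)^2r^{2(j+k-1)}\asymp d^4.$$
Since $d\asymp n/(1+t)$, the integrand in (17) for $\varphi=1+\log^2$ is $O\big((1+t)^{-2}\log^2(2+t)\big)$.

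By Cauchy–Schwarz, $\Sigma(f)/n$ is therefore bounded in $L^2$. So (16) divided by $n$ is uniformly integrable, and its mean tends to $-D_*$. The same bound justifies dominated convergence in (17) with $\varphi=\log$.

For fixed $t>0$, Riemann sums give
$$\frac{\sigma_0}n\to s(t):=\int_0^1e^{-2tx}\,\mathrm dx=\frac{1-e^{-2t}}{2t},\qquad\frac{\sigma_1}{n^3}\to\frac14\Big(s''-\frac{(s')^2}s\Big)=\frac{s\rho}4,$$
because $(\log s)''=\rho$. Hence
$$-D_*=-\frac\gamma2+\frac12\int_0^\infty\rho(t)\Big(\log\frac{s(t)\rho(t)}4+1-\gamma\Big)\mathrm dt .$$
Finally, $\int_0^\infty\rho=[\coth t-1/t]_0^\infty=1$, which gives (1). ∎
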